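\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{On optimal ordering of linearly deteriorating jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a classical model of time-dependent scheduling, one machine processes $n$ jobs, and job $j$ takes $1+b_jt$ time units if it is started at time $t$. Mosheiov showed in 1991 that the total completion time is minimized by an ordering that is V-shaped in the rates $b_j$. Whether the best such ordering can be found in polynomial time has been open since then. We prove that the problem is NP-hard, even when the rates are distinct and confined to any fixed interval. This also settles the complexity of total completion time under general linear deterioration and under linear shortening. We complement the hardness result with an exact algorithm that uses $O(n2^{n/2})$ arithmetic operations, where the exponent is optimal up to a constant factor under the Exponential Time Hypothesis, and with an FPTAS that applies to all nonnegative rates.
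\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a crew that has $n$ repairs to carry out, one at a time, where each repair takes longer the later it is begun. If job $j$ is started at time $t$, it needs $\ell_j+b_jt$ time units; here $\ell_j$ is its basic processing time and $b_j\ge0$ is its deterioration rate. The crew chooses the order of the jobs. This model of \emph{linearly deteriorating jobs} \cite{gupta,browne} is the starting point of a large literature on time-dependent scheduling.

If the goal is to finish the last job early, it is enough to sort the jobs by $\ell_j/b_j$ \cite{gupta,browne}. Sorting also minimizes the \emph{sum} of the completion times when all $b_j$ vanish, and when all $\ell_j$ vanish and the work begins at a positive time \cite{mosheiov94}. When both terms are present, the complexity of minimizing this sum has been unknown, even if $\ell_j=1$ for every job. This case, written
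\[
1\mid p_j=1+b_jt\mid \textstyle\sum C_j,
\]
was introduced by Mosheiov \cite{mosheiov91}. He showed that some optimal ordering is \emph{V-shaped}: the rates first decrease and then increase. So the only decision is which jobs to put on which arm of the V. The complexity of that decision is one of the best known open questions of the area; see the surveys \cite{cheng,review} and the paper \cite{gk}.

A small example shows why sorting is not enough. Suppose that the first job is fixed and that five more jobs have rates $1,2,3,4$ and $b>4$. The continuations $(b,2,1,3,4)$ and $(b,1,2,3,4)$ are both V-shaped. The total completion time of the first, minus that of the second, is $b-23$. Thus the better place for a job depends on the sizes of the other rates, and not just on their ranks. Can these dependencies encode a hard problem? And if they can, how much better can one do than trying all V-shaped orderings?

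\paragraph{Our contributions.} We show that Mosheiov's problem is NP-hard. The starting point is the method by which Agrawal, Sethuraman and Zhang \cite{asz} proved that ordering random variables for optimal stopping is NP-hard. They choose an instance on which the natural sorting index is tied. An ordering then matters only through a partition of the items into two sets, and the curvature of the objective detects whether that partition hits a numerical target. We obtain the ties from the two arms of the V. The new difficulty is that our objective depends on every intermediate imbalance between the arms, and not only on the final one. We remove this dependence by representing each input number with three pairs of jobs (Lemma~\ref{lem:walk}).

We prove the following.
\begin{itemize}
\item {\bf NP-hardness (Theorem~\ref{th:hard} in \S\ref{sec:hard}).} By a reduction from \textsc{Partition}, the problem is NP-hard even when the rates are distinct and lie in an arbitrary fixed interval. Under the Exponential Time Hypothesis (ETH) it needs time $2^{\Omega(n)}$. Hardness follows for general linear deterioration, for shortening jobs, and for minimizing the escape time of a random walk (Corollary~\ref{cor:more}).
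\item {\bf Exact algorithm (Theorem~\ref{th:exact} in \S\ref{sec:exact}).} An optimal ordering can be found with $O(n2^{n/2})$ arithmetic operations. The earlier worst-case bounds that we know of are $2^n$ up to polynomial factors.
\item {\bf FPTAS for all rates (Theorem~\ref{th:fptas} in \S\ref{sec:fptas}).} We give a fully polynomial time approximation scheme (FPTAS) whose number of arithmetic operations does not depend on the rates. The earlier scheme \cite{ocet} needs distinct rates that are bounded away from zero.
\end{itemize}

\subsection{Related Work}
We describe the earlier work on the problem, and then the sources of the ideas that we use.

\noindent\textbf{Total completion time of deteriorating jobs:} The closest hardness result is that of Bachman, Janiak and Kovalyov \cite{bjk}, for total \emph{weighted} completion time with job-dependent basic processing times. For Mosheiov's problem, Gawiejnowicz, Kurc and Pankowska \cite{gkp} analyze greedy heuristics, and Kubale and Ocetkiewicz \cite{ko} give an $O(n\log n)$ algorithm for widely separated rates. Gawiejnowicz and Kurc \cite{gk} strengthen the V-shape condition, which reduces the bound on the number of candidate orderings by a polynomial factor. Ocetkiewicz \cite{ocet} gives an FPTAS for distinct rates that are at least a positive constant; the degree of its running time depends on that constant. Shortening jobs, with $p_j=1-b_jt$, were studied by Ng et al.~\cite{ng}.

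\noindent\textbf{Ordering via partitioning:} In the reduction of \cite{asz}, the value of a partition is an affine function of $\gamma+B^2/\gamma$, where $\gamma$ is the product of one side and $B$ is the target of a \textsc{Subset Product} instance. Our Claim~\ref{cl:second} is a second-order counterpart of this formula, with one term for each depth in the V. Forcing the two jobs of a pair to opposite sides of a schedule is an older device; see Garey, Tarjan and Wilfong \cite{gtw}.

\noindent\textbf{Completion time variance and half-products:} For small rates, the first two orders of our objective correspond to two classical objectives for jobs of fixed length. One is the total absolute difference of completion times, which Kanet \cite{kanet} minimized by sorting. The other is completion time variance, which Kubiak \cite{kubiak} proved NP-hard. The quadratic forms that we meet are half-products, whose minimization is NP-hard in general \cite{badics}. We cannot use that result directly, because the scheduling problem leaves us only one free coefficient per variable.

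\noindent\textbf{Algorithmic tools:} The exact algorithm combines the meet-in-the-middle method \cite{hs} with a standard geometric data structure. The FPTAS trims a list of partial orderings, as in \cite{asz} and in the general framework of Woeginger \cite{woeginger}.

\noindent\textbf{Random walks:} The same objective describes the escape time of a random walk on a path whose transition probabilities may be permuted. Cassel, Mannor and Tennenholtz \cite{cmt} showed that one fixed pattern always \emph{maximizes} the escape time. Our result shows that minimizing it is NP-hard.

\section{Preliminaries}\label{sec:prelims}
There are $n\ge2$ jobs with rational rates $b_1,\dots,b_n$, written in binary. The rates are nonnegative except in Corollary~\ref{cor:more}. We call $x_j:=1+b_j$ the \emph{multiplier} of job $j$. A job started at time $t$ ends at time $1+x_jt$, so idle time never helps. Under an ordering $\sigma$, the $k$th job therefore ends at time
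\[
C_k=1+x_{\sigma(k)}C_{k-1},\qquad C_0:=0.
\]

\begin{definition}[Optimal ordering of deteriorating jobs]\label{def:prob}
The problem is to find an ordering $\sigma$ that minimizes $C_\sigma:=C_1+\dots+C_n$. The decision version asks whether $\min_\sigma C_\sigma$ is at most a given rational number.
\end{definition}

For a sequence $X=(x_1,\dots,x_N)$ of positive numbers, let $P(X)$ be the product of its entries, and put
\[
U(X):=\sum_{j=1}^N x_1\cdots x_j,\qquad
V(X):=\sum_{i=1}^N x_i\cdots x_N,\qquad
F(X):=\sum_{1\le i\le j\le N}x_i\cdots x_j .
\]
These are the sums of the products over all nonempty prefixes, suffixes and intervals. They are zero for the empty sequence. Unrolling the recursion gives $C_k=1+V(x_{\sigma(2)},\dots,x_{\sigma(k)})$, and hence
\begin{equation}\label{eq:obj}
C_\sigma=n+F(x_{\sigma(2)},\dots,x_{\sigma(n)}).
\end{equation}
Let $(L,X,R)$ be a concatenation of three sequences, with $X$ nonempty. Classifying the intervals by where they begin and end gives
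\begin{equation}\label{eq:concat}
F(L,X,R)=F(L)+F(R)+V(L)P(X)U(R)+\big[F(X)+V(L)U(X)+U(R)V(X)\big].
\end{equation}

The next lemma is due to Mosheiov \cite{mosheiov91}. We include a proof in Appendix~\ref{app:prelims}.

\begin{lemma}\label{lem:V}
(i) For any positive multipliers, some optimal ordering begins with a job of largest multiplier.

(ii) Let $1\le x_1\le\dots\le x_N$. Every arrangement of these numbers that minimizes $F$ can be built by starting from $(x_1)$ and attaching $x_2,\dots,x_N$ in turn, each at the left end or at the right end.
\end{lemma}

By \eqref{eq:obj} and part (i), the problem is to arrange the $N:=n-1$ smallest multipliers so as to minimize $F$.

\section{Hardness of ordering deteriorating jobs}\label{sec:hard}

\begin{theorem}\label{th:hard}
Fix any nonempty open interval $I\subseteq(0,\infty)$. The decision version of the problem in Definition~\ref{def:prob} is NP-complete, even when the rates are distinct and lie in $I$. Unless ETH fails, this case cannot be solved in time $2^{o(n)}$ times a polynomial in the input length.
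\end{theorem}

We first describe the optimal arrangements when all multipliers are very close to a common value. Fix a rational $a>0$ and an even number $N=2m$, and write $\bar k:=N+1-k$ for the mirror image of position $k$. Given positive integers $e_1,\dots,e_m$, put
\[
H:=1+2\max_k e_k,\qquad h_k:=(m+1-k)H .
\]
The \emph{$k$th pair} consists of the integers $h_k+e_k$ and $h_k-e_k$. These $N$ integers are positive and distinct, and both members of pair $k$ exceed both members of pair $k+1$. Each such integer $\beta$ gives a multiplier $a(1+\tau\beta)$, where $\tau>0$ will be chosen later.

For an arrangement $(\beta_1,\dots,\beta_N)$ of the integers, expand
\begin{equation}\label{eq:expand}
F\big(a(1+\tau\beta_1),\dots,a(1+\tau\beta_N)\big)=F_0+\tau F_1+\tau^2F_2+\dots+\tau^NF_N .
\end{equation}
All coefficients $F_d$ are nonnegative, and $F_0$ is the same for all arrangements.

\begin{definition}[Balanced arrangements]
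An arrangement is \emph{balanced} if pair $k$ occupies positions $k$ and $\bar k$ for every $k\le m$. It is then described by a sign vector $s\in\{\pm1\}^m$, where $\beta_k=h_k+s_ke_k$ and $\beta_{\bar k}=h_k-s_ke_k$.
\end{definition}

The first-order term selects the balanced arrangements and is tied among them. The second-order term measures the imbalance between the two arms.

\begin{claim}\label{cl:first}
All balanced arrangements have the same value $F_1^*$ of $F_1$. Every other arrangement has $F_1>F_1^*$.
\end{claim}

\begin{claim}\label{cl:second}
There are positive rationals $\lambda_1,\dots,\lambda_m$ and $B_1,\dots,B_m$, depending only on $a$ and $m$, such that the balanced arrangement with signs $s$ has
\[
F_2=\kappa+\sum_{k=1}^m\lambda_k\Big(\sum_{l=k}^m s_lB_le_l\Big)^2,
\]
where $\kappa$ does not depend on $s$. The numbers $\lambda_k$, $B_k$ and $\kappa$ can be computed in polynomial time.
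\end{claim}

Both claims follow from explicit formulas for $F_1$ and $F_2$; the proofs are in Appendix~\ref{app:hard}.

Claim~\ref{cl:second} leaves us with a problem about a walk on the line. We may choose the step lengths, through the $e_l$, but the weights $\lambda_k$ are imposed on us. We show that this problem is hard \emph{whatever the weights are}, by a reduction from the following NP-complete problem \cite{karp}.

\begin{problem}
\textsc{Partition}: Given positive integers $z_1,\dots,z_q$, is there a vector $\xi\in\{\pm1\}^q$ with $\sum_g\xi_gz_g=0$?
\end{problem}

\begin{lemma}\label{lem:walk}
Let $z_1,\dots,z_q$ be positive integers, let $m=3q$, and let $\lambda_1,\dots,\lambda_m$ be positive rationals with sum $\Lambda$. In polynomial time one can compute positive rationals $y_1,\dots,y_m$ and a rational $\Phi_0$ such that the function
\[
\Phi(s):=\sum_{t=1}^m\lambda_tD_t^2,\qquad\text{where } D_t:=\sum_{l=1}^t s_ly_l,
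\]
satisfies
\[
\min_{s\in\{\pm1\}^m}\Phi(s)=\Phi_0+\Lambda\min_{\xi\in\{\pm1\}^q}\Big(\sum_{g=1}^q\xi_gz_g\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $Z:=\sum_gz_g$ and $\rho:=\lceil\Lambda/\min_t\lambda_t\rceil\ge3$. Put $\omega_{q+1}:=Z$, and for $g=q,\dots,1$ put
\begin{equation}\label{eq:alpha}
\omega_g:=3\rho^3\omega_{g+1},\qquad
\alpha_g:=\frac{\lambda_{3g-1}\omega_g+(\lambda_1+\dots+\lambda_{3g-1})z_g}{\lambda_{3g-2}} .
\end{equation}
These numbers have polynomial length. By the choice of $\rho$,
\begin{equation}\label{eq:sizes}
Z\le\omega_g/\rho\le\alpha_g\le2\rho\,\omega_g .
\end{equation}
\emph{Block $g$} consists of the three steps
\[
y_{3g-2}:=\alpha_g,\qquad y_{3g-1}:=\alpha_g+\omega_g,\qquad y_{3g}:=\omega_g+z_g .
\]
Call the block \emph{regular} under $s$ if its signs are $\xi_g\cdot(+,-,+)$ for some $\xi_g\in\{\pm1\}$. Call $s$ regular if all blocks are regular.

\medskip\noindent\emph{The value of a regular vector.} A regular block makes a large swing to each side and then leaves the walk displaced by $\xi_gz_g$. Precisely, a regular $s$ has $D_t=\sum_g\xi_gf_g(t)$, where
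\[
f_g(t):=\begin{cases}
0,&t<3g-2,\\
\alpha_g,&t=3g-2,\\
-\omega_g,&t=3g-1,\\
z_g,&t\ge3g.
\end{cases}
\]
The definition of $\alpha_g$ makes the weighted mean of $f_g$ equal to its final value:
\[
\sum_t\lambda_tf_g(t)=\lambda_{3g-2}\alpha_g-\lambda_{3g-1}\omega_g+(\lambda_{3g}+\dots+\lambda_m)z_g=\Lambda z_g .
\]
If $g<g'$, then $f_g$ equals $z_g$ wherever $f_{g'}$ is nonzero. So $\sum_t\lambda_tf_g(t)f_{g'}(t)=\Lambda z_gz_{g'}$, regardless of where the two blocks lie. Expanding the squares gives
\begin{equation}\label{eq:regular}
\Phi(s)=\Phi_0+\Lambda\Big(\sum_g\xi_gz_g\Big)^2,\qquad\text{where }
\Phi_0:=\sum_g\Big(\sum_t\lambda_tf_g(t)^2-\Lambda z_g^2\Big).
\end{equation}

\medskip\noindent\emph{Every minimizer is regular.} Suppose that $s$ is not regular, and let $g$ be its first irregular block. Since $\Phi(-s)=\Phi(s)$, we may assume $s_{3g-2}=+1$. Let $s'$ be any regular vector that agrees with $s$ in positions $1,\dots,3g-2$, and let $D'_t$ be its partial sums. Put $d:=D_{3g-3}$, with $D_0:=0$. The earlier blocks are regular, so $|d|+z_g\le Z$. We compare the two walks.
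\begin{itemize}
\item For $t\le3g-2$ we have $D_t=D'_t$.
\item For $t=3g-1$ we have $D'_t=d-\omega_g$, and $D_t$ is either this number or $d+2\alpha_g+\omega_g$. By \eqref{eq:sizes},
\[
(d+2\alpha_g+\omega_g)^2-(d-\omega_g)^2=4(\alpha_g+\omega_g)(\alpha_g+d)\ge0 .
\]
So $D_t^2\ge D_t'^{\,2}$ in both cases.
\item The irregular patterns $(+,-,-)$, $(+,+,-)$ and $(+,+,+)$ give, respectively,
\[
D_{3g}=d-2\omega_g-z_g,\qquad D_{3g}=d+2\alpha_g-z_g,\qquad D_{3g}=d+2\alpha_g+2\omega_g+z_g .
\]
In each case \eqref{eq:sizes} gives $|D_{3g}|\ge2\omega_g/\rho-Z\ge\omega_g/\rho$.
\item For $t\ge3g$, the number $D'_t$ is a signed sum of distinct terms $z_i$ and at most one term $\alpha_{g'}$ or $\omega_{g'}$ with $g'>g$. Hence $|D'_t|\le Z+2\rho\,\omega_{g+1}\le3\rho\,\omega_{g+1}=\omega_g/\rho^2$.
\end{itemize}
Since $\lambda_{3g}\ge\Lambda/\rho$, these comparisons yield
\[
\Phi(s)-\Phi(s')\ \ge\ \lambda_{3g}\frac{\omega_g^2}{\rho^2}-\Lambda\frac{\omega_g^2}{\rho^4}\ \ge\ \Lambda\omega_g^2\big(\rho^{-3}-\rho^{-4}\big)\ >\ 0 .
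\]
So $s$ is not a minimizer, and the lemma follows from \eqref{eq:regular}.
\end{proof}

It remains to choose $\tau$ so small that the orders in \eqref{eq:expand} do not interfere with each other.

\begin{prop}\label{prop:reduction}
Given an instance $z_1,\dots,z_q$ of \textsc{Partition} and positive rationals $a$ and $\delta$, one can compute in polynomial time $N=6q$ distinct rationals in $(a,a+\delta)$ and a rational $T$ with the following property. Some arrangement of these $N$ numbers has $F\le T$ if and only if the \textsc{Partition} instance has a solution.
\end{prop}

\begin{proof}
Let $m=3q$, and take $\lambda_k$ and $B_k$ from Claim~\ref{cl:second}. Apply Lemma~\ref{lem:walk} with the indices $1,\dots,m$ read backwards. This gives positive rationals $y_1,\dots,y_m$ and a number $\Phi_0$ with
\[
\min_s\sum_{k=1}^m\lambda_k\Big(\sum_{l=k}^m s_ly_l\Big)^2=\Phi_0+\Lambda\min_\xi\Big(\sum_g\xi_gz_g\Big)^2 .
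\]
Let $\theta$ be $\lceil1/\Lambda\rceil$ times the product of the denominators of the numbers $y_k/B_k$. Then each $e_k:=\theta y_k/B_k$ is a positive integer, and $\theta^2\Lambda\ge1$. Form the $m$ pairs from $e_1,\dots,e_m$, and put $F_2^*:=\kappa+\theta^2\Phi_0$. Claim~\ref{cl:second} now shows:
\begin{enumerate}
\item[(a)] if the \textsc{Partition} instance has a solution, some balanced arrangement has $F_2=F_2^*$;
\item[(b)] if it has none, every balanced arrangement has $F_2\ge F_2^*+1$.
\end{enumerate}

Write $a=u/v$ with positive integers $u$ and $v$. Let $\Gamma:=(m+1)H$, which exceeds every $\beta_k$, and define
\[
W:=N^2\big(u(1+\Gamma)\big)^N,\qquad
\tau:=\min\Big\{\frac1{4Wv^N},\ \frac{\delta}{a\Gamma}\Big\},\qquad
T:=F_0+\tau F_1^*+\tau^2\big(F_2^*+\tfrac12\big).
\]
The $N$ multipliers $a(1+\tau\beta_k)$ are distinct and lie in $(a,a+\delta)$, and all of these numbers can be computed in polynomial time. Evaluating \eqref{eq:expand} at $1$ in place of $\tau$ shows that $\sum_dF_d\le W$ for every arrangement. In particular $F_2^*\le W$, by (a) and (b).

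Suppose that the \textsc{Partition} instance has a solution. The arrangement in (a) has
\[
F\le F_0+\tau F_1^*+\tau^2F_2^*+\tau^3W<T .
\]
Suppose that it has none. Then every balanced arrangement has $F>T$, by (b) and the nonnegativity of the higher coefficients. For any arrangement, $v^NF_1$ is an integer. So by Claim~\ref{cl:first} an unbalanced arrangement has $F_1\ge F_1^*+v^{-N}$, and therefore
\[
F\ \ge\ F_0+\tau F_1^*+\tau v^{-N}\ >\ F_0+\tau F_1^*+2\tau^2W\ \ge\ T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
The problem is in NP, because $C_\sigma$ can be computed exactly in polynomial time. Choose positive rationals $a$ and $\delta$ with $[a-1,a-1+\delta]\subseteq I$. Create one job for each multiplier of Proposition~\ref{prop:reduction}, and one more job with multiplier $a+\delta$. This gives $n=6q+1$ jobs with distinct rates in $I$. By \eqref{eq:obj} and Lemma~\ref{lem:V}(i), we have $\min_\sigma C_\sigma\le n+T$ if and only if the \textsc{Partition} instance has a solution.

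Unless ETH fails, \textsc{Partition} with $q$ numbers cannot be solved in time $2^{o(q)}$ times a polynomial in the input length \cite{jll}. Since $n=6q+1$, the second assertion follows.
\end{proof}

\begin{corollary}\label{cor:more}
The following problems are NP-hard.
\begin{enumerate}
\item[(i)] Minimizing total completion time on one machine when $p_j=\ell_j+b_jt$.
\item[(ii)] Minimizing total completion time on one machine when $p_j=1-b_jt$ and $0<b_j<1/n$.
\item[(iii)] Assigning $N$ given probabilities to the sites $1,\dots,N$ so as to minimize the expected time for the following walk to get from $0$ to $N+1$. From $0$ the walk steps right. From any other site it steps left with the probability assigned to that site, and right otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Problem (i) contains the problem of Theorem~\ref{th:hard}. For (ii), repeat the proof of that theorem with $a=1-\frac1{2n}$ and $\delta=\frac1{4n}$; the multiplier of job $j$ is now $1-b_j$. Every job starts before time $n$, so all processing times are positive.

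For (iii), let $\pi_k$ be the probability assigned to site $k$, let $x_k:=\pi_k/(1-\pi_k)$, and let $t_k$ be the expected time to get from $k$ to $k+1$. Then $t_0=1$ and $t_k=1+\pi_k(t_{k-1}+t_k)$, that is, $t_k=1+x_k(1+t_{k-1})$. By induction $t_k=1+2V(x_1,\dots,x_k)$. The expected escape time is thus $N+1+2F(x_1,\dots,x_N)$, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\section{Ordering deteriorating jobs: exact algorithm}\label{sec:exact}
Theorem~\ref{th:hard} indicates that exponential time is unavoidable. We can, however, halve the exponent of the search over all V-shaped orderings.

\begin{theorem}\label{th:exact}
For any nonnegative rates, an optimal ordering can be found with $O(n2^{n/2})$ arithmetic operations on numbers of polynomial length.
\end{theorem}

We use a standard fact. A set of $K$ points in $\mathbb R^3$ can be preprocessed with $O(K\log K)$ operations so that, for any given $\mu$ and $\mu'$, a point $(w_1,w_2,w_3)$ of the set that minimizes $\mu w_1+\mu'w_2+w_3$ can be found with $O(\log K)$ operations. This follows from the construction of the convex hull \cite{ph} and planar point location \cite{kirk}.

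\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $x_1\le\dots\le x_N$ be the $N=n-1$ smallest multipliers, and let $k=\lceil N/2\rceil$. By Lemma~\ref{lem:V}(ii), an optimal arrangement has the form $(L,X,R)$. Here $X$ is one of at most $2^{k-1}$ sequences built from $x_1,\dots,x_k$, and $(L,R)$ is one of at most $2^{N-k}$ ways to attach the remaining numbers.

For each candidate $X$, compute the point $(U(X),V(X),F(X))$, and preprocess these points. The product $P(X)$ is the same for all candidates. So once $(L,R)$ is fixed, only the bracket in \eqref{eq:concat} depends on $X$, and one query with $\mu=V(L)$ and $\mu'=U(R)$ finds the best $X$. We make this query for every $(L,R)$ and keep the best result. Computing the values for one candidate and answering one query each take $O(n)$ operations.
\end{proof}

\section{Ordering deteriorating jobs: FPTAS}\label{sec:fptas}
The instances of Section~\ref{sec:hard} separate the two answers by an exponentially small relative gap. We now show that an inverse-polynomial gap cannot be achieved unless $\mathrm{P}=\mathrm{NP}$.

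\begin{theorem}\label{th:fptas}
For any nonnegative rates and any $\epsilon\in(0,1)$, Algorithm~\ref{alg:fptas} finds an ordering $\sigma$ with $C_\sigma\le(1+\epsilon)\min_{\sigma'}C_{\sigma'}$. It uses $O\big(\frac{n^3}{\epsilon^2}\log^3\frac n\epsilon\big)$ arithmetic operations, on numbers whose length is polynomial in the input length and $1/\epsilon$.
\end{theorem}

The algorithm builds the V from the bottom up. Let $x_1\le\dots\le x_N$ be the $N=n-1$ smallest multipliers, and let $P_k:=x_1\cdots x_k$. If $X$ is an arrangement of $x_1,\dots,x_{k-1}$, then
\begin{equation}\label{eq:update}
\begin{aligned}
U(x_k,X)&=x_k(1+U(X)), & U(X,x_k)&=U(X)+P_k,\\
V(x_k,X)&=V(X)+P_k, & V(X,x_k)&=x_k(1+V(X)),\\
F(x_k,X)&=F(X)+x_k(1+U(X)),\qquad & F(X,x_k)&=F(X)+x_k(1+V(X)).
\end{aligned}
\end{equation}
All multipliers are at least $1$, so every arrangement of $x_1,\dots,x_k$ has $U$ and $V$ in the interval $[P_k,kP_k]$. A small multiplicative grid therefore suffices, whatever the rates are.

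\begin{algorithm}[h]
\caption{FPTAS for ordering deteriorating jobs}\label{alg:fptas}
\begin{algorithmic}
\STATE {\bf Input:} multipliers $1\le x_1\le\dots\le x_n$ and accuracy $\epsilon$.
\STATE {\bf Initialize:} $N:=n-1$, \ $\eta:=1+\frac{\epsilon}{2N}$, \ $\mathcal L^1:=\{(x_1)\}$.
\FOR{$k=2,\dots,N$}
\STATE Form the sequences $(x_k,X)$ and $(X,x_k)$ for all $X\in\mathcal L^{k-1}$.
\STATE Put each such sequence $Y$ in the bucket $\big(\lfloor\log_\eta(U(Y)/P_k)\rfloor,\ \lfloor\log_\eta(V(Y)/P_k)\rfloor\big)$.
\STATE Let $\mathcal L^k$ contain one sequence with the smallest $F$ from each nonempty bucket.
\ENDFOR
\STATE Return job $n$, followed by a sequence in $\mathcal L^N$ with the smallest $F$.
\end{algorithmic}
\end{algorithm}

The analysis is in Appendix~\ref{app:fptas}.

\section{Conclusions and further directions}
We showed that minimizing the total completion time of linearly deteriorating jobs is NP-hard, already with a common basic processing time. In that case the problem has an FPTAS, and under ETH its exact solution takes time $2^{\Theta(n)}$ up to polynomial factors.

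Several questions remain. Our reduction uses rates with long binary expansions, so it does not decide the case of integer rates, or of rates with small numerators and denominators. The two algorithms rely on the V-shape, and we do not know whether there is an FPTAS when the basic processing times differ. Finally, Lemma~\ref{lem:walk} holds for arbitrary positive weights, and it may apply to other ordering problems whose objective is invariant under reversal.

\appendix

\section{Missing proofs from Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
The first multiplier does not appear in \eqref{eq:obj}, and $F$ is increasing in each argument. Exchanging the first job with a job of largest multiplier therefore cannot increase $C_\sigma$. This proves (i).

For (ii), let $(w_1,\dots,w_N)$ be an arrangement that minimizes $F$. By \eqref{eq:concat},
\[
F(L,w,w',R)-F(L,w',w,R)=(w-w')\big(V(L)-U(R)\big).
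\]
So $(w_k-w_{k+1})\Delta_k\le0$ for $1\le k<N$, where
\[
\Delta_k:=V(w_1,\dots,w_{k-1})-U(w_{k+2},\dots,w_N).
\]
For $w\ge1$ we have $V(L,w)=w(1+V(L))>V(L)$, and likewise $U(w,R)>U(R)$. Hence $\Delta_k$ is strictly increasing in $k$. We have $w_k\ge w_{k+1}$ while $\Delta_k<0$ and $w_k\le w_{k+1}$ once $\Delta_k>0$, with at most one index in between. So the arrangement is first nonincreasing and then nondecreasing. Such a sequence has a largest entry at one of its ends, and deleting that entry leaves a sequence of the same kind. Part (ii) follows by induction.
\end{proof}

\section{Missing proofs from Section~\ref{sec:hard}}\label{app:hard}
Let $G_k:=1+a+\dots+a^{k-1}$. For $1\le k\le l\le N$, the intervals that contain both positions $k$ and $l$ have total weight
\[
c(k,l):=\sum_{i=1}^{k}\sum_{j=l}^{N}a^{j-i+1}=a^{l-k+1}G_kG_{N+1-l}.
\]
Note the symmetry $c(\bar l,\bar k)=c(k,l)$. Multiplying out the products in \eqref{eq:expand} gives
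\[
F_1=\sum_{k=1}^N c(k,k)\beta_k,\qquad F_2=\sum_{1\le k<l\le N}c(k,l)\beta_k\beta_l .
\]

\begin{proof}[Proof of Claim~\ref{cl:first}]
We have $c(k,k)=c(\bar k,\bar k)=aG_kG_{N+1-k}$. So every balanced arrangement has $F_1=F_1^*:=2\sum_{k\le m}c(k,k)h_k$. For $k<m$,
\[
G_{k+1}G_{N-k}-G_kG_{N+1-k}=a^kG_{N-k}-a^{N-k}G_k=a^k+\dots+a^{N-k-1}>0 .
\]
Thus $c(1,1)<c(2,2)<\dots<c(m,m)$. In an arrangement that minimizes $F_1$, the inequality $c(k,k)<c(l,l)$ forces $\beta_k>\beta_l$, since otherwise an exchange of these two distinct numbers would decrease $F_1$. So the two largest numbers occupy positions $1$ and $\bar1$, the next two occupy positions $2$ and $\bar2$, and so on. Hence every minimizer is balanced.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:second}]
For $k\le m$, the two members of pair $k$ contribute $c(k,\bar k)(h_k^2-e_k^2)$ to $F_2$, which does not depend on $s$. For $k<l\le m$, the symmetry of $c$ shows that the four products between pairs $k$ and $l$ contribute
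\begin{align*}
&c(k,l)\big(\beta_k\beta_l+\beta_{\bar k}\beta_{\bar l}\big)+c(k,\bar l)\big(\beta_k\beta_{\bar l}+\beta_{\bar k}\beta_l\big)\\
&\qquad=2\big(c(k,l)+c(k,\bar l)\big)h_kh_l+2\big(c(k,l)-c(k,\bar l)\big)s_ks_le_ke_l .
\end{align*}
The last coefficient factors as
\[
c(k,l)-c(k,\bar l)=a^{1-k}G_k\big(a^lG_{N+1-l}-a^{N+1-l}G_l\big)=A_kB_l,
\]
where
\[
A_k:=1+a^{-1}+\dots+a^{1-k},\qquad B_l:=a^l+a^{l+1}+\dots+a^{N-l}.
\]
On $\{1,\dots,m\}$ both sequences are positive, $A_k$ is strictly increasing, and $B_k$ is strictly decreasing. Put $\nu_k:=A_k/B_k$ and $\nu_0:=0$. Then $\lambda_k:=\nu_k-\nu_{k-1}$ is positive. Writing $w_k:=s_kB_ke_k$, we find that the part of $F_2$ that depends on $s$ is
\[
2\sum_{k<l\le m}\nu_kw_kw_l=\sum_{k=1}^m\lambda_k\Big(\sum_{l=k}^mw_l\Big)^2-\sum_{k=1}^m\nu_kw_k^2 .
\]
The identity holds because $\lambda_1+\dots+\lambda_k=\nu_k$. The last sum does not depend on $s$. Let $\kappa$ collect all terms that do not depend on $s$. Every quantity above is given by an explicit formula and can be computed in polynomial time.
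\end{proof}

\section{Analysis of Algorithm~\ref{alg:fptas}: Proof of Theorem~\ref{th:fptas}}\label{app:fptas}
By Lemma~\ref{lem:V}(ii), there are sequences $X_1^*=(x_1),X_2^*,\dots,X_N^*$ such that $X_N^*$ minimizes $F$ and each $X_k^*$ arises by attaching $x_k$ to one end of $X_{k-1}^*$.

\begin{lemma}\label{lem:trim}
For each $k$, the list $\mathcal L^k$ contains a sequence $X$ with
\[
U(X)\le\eta^{k-1}U(X_k^*),\qquad V(X)\le\eta^{k-1}V(X_k^*),\qquad F(X)\le\eta^{k-1}F(X_k^*).
\]
\end{lemma}

\begin{proof}
The statement is clear for $k=1$. For $k\ge2$, take the sequence that it provides for $k-1$, and attach $x_k$ at the same end as in $X_k^*$. Call the result $Y$. The updates \eqref{eq:update} are affine in $(U,V,F)$, with nonnegative coefficients and constant terms that do not depend on the sequence. So $Y$ satisfies the three inequalities with the factor $\eta^{k-2}$. The sequence $X$ that is kept from the bucket of $Y$ has $U(X)\le\eta U(Y)$, $V(X)\le\eta V(Y)$ and $F(X)\le F(Y)$.
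\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fptas}]
We have $\eta^{N-1}\le e^{\epsilon/2}\le1+\epsilon$. The approximation guarantee follows from Lemma~\ref{lem:trim}, Lemma~\ref{lem:V}(i) and \eqref{eq:obj}.

The ratios $U(Y)/P_k$ and $V(Y)/P_k$ lie in $[1,N]$. So there are at most $J^2$ buckets, where $J:=1+\lfloor\log_\eta N\rfloor=O(\frac n\epsilon\log n)$. We store each sequence as its triple $(U,V,F)$, together with a pointer to its predecessor and the end at which it was extended. A new triple costs $O(1)$ operations by \eqref{eq:update}, and its bucket is found with $O(\log J)$ comparisons in a table of the powers of $\eta$. The total is $O(nJ^2\log J)$ operations, which is within the stated bound. Every stored number is a power $\eta^j$ with $j\le J$ or a sum of at most $n^2$ products of distinct input multipliers, so it has polynomial length.
\end{proof}

\end{document}
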